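\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks = true, linkcolor = blue, citecolor = blue, urlcolor = blue}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\vol}{\nu}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of Analyticity for Repulsive Multi-body Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, elementary proof of the zero-free disk found by
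  Helmuth, Pappik and Perkins for Gibbs point processes with
  repulsive multi-body interactions of finite range. The proof reaches
  the same radius, needs no regularity of the underlying metric
  measure space, and extends to locally stable interactions. It
  compares the systems with and without a pinned particle by emptying
  the ball around that particle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A classical gas is obtained from a Poisson point process by
reweighting each configuration according to its energy. At small
activity the gas should have no phase transition. One way to prove
this is to find a disk of complex activities, independent of the
volume, on which the partition function has no zeros. For repulsive
pair interactions of range $R$, it has been known since the 1960s that
the disk of radius $(eB_R)^{-1}$ works, where $B_R$ is the volume of a
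ball of radius $R$; see~\cite[Chapter~4]{Ruelle}.

Interactions among three or more particles are harder to handle. A
test case is the gas of spheres that may overlap in pairs but not in
triples. Helmuth, Pappik and Perkins~\cite{HPP} showed that the radius
$(eB_R)^{-1}$ works for this gas, and indeed for every repulsive
multi-body interaction of range $R$. Their proof switches on the
interactions of a given particle one tuple at a time, and most of the
work goes into ordering these tuples and summing their contributions.

This paper shows that the tuples need not be examined at all. It is
enough to know that a particle has no effect outside a ball of radius
$R$, and to use one elementary inequality for the complex exponential.
We state the result first, and then compare the two arguments.

\subsection{Models and main result}
\label{sec:model}

We use the notation of~\cite{HPP}. For now $\X=\R^n$, with Euclidean
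distance $d$ and Lebesgue measure $\vol$. A \emph{potential} $\phi$
consists of symmetric measurable functions
$\phi_k\colon\X^k\to\R\cup\{\infty\}$, one for each $k\ge1$, and we
drop the index $k$ when the argument determines it. The potential is
\emph{repulsive} if it is non-negative. It has \emph{range at most
$R$} if it vanishes on every tuple containing two points at distance
greater than $R$. The energy of $\V{x}\in\X^k$ is
\begin{equation*}
  H_\phi(\V{x})\coloneqq
  \sum_{\emptyset\ne S\subseteq\{1,\dots,k\}}\phi\big((x_i)_{i\in S}\big),
\end{equation*}
and the \emph{partition function} of a bounded measurable set
$\Lambda\subseteq\X$ at \emph{activity} $\lambda\in\C$ is
\begin{equation*}
  Z_{\Lambda,\phi}(\lambda)\coloneqq\sum_{k\ge0}\frac{\lambda^k}{k!}
  \int_{\Lambda^k}e^{-H_\phi(\V{x})}\,\vol^k(\diff\V{x}).
\end{equation*}
The term $k=0$ equals $1$. By $\log Z_{\Lambda,\phi}(\lambda)$ we mean
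the logarithm continued from $\log Z_{\Lambda,\phi}(0)=0$ along the
segment from $0$ to $\lambda$.

\begin{theorem}
  \label{thm:main}
  Let $\phi$ be a repulsive potential of range at most $R>0$, and let
  $\Lambda$ be bounded and measurable. If $|\lambda|\le(eB_R)^{-1}$,
  then $Z_{\Lambda,\phi}(\lambda)\ne0$ and
  \begin{equation*}
    |\log Z_{\Lambda,\phi}(\lambda)|\le e|\lambda|\,\vol(\Lambda).
  \end{equation*}
\end{theorem}

This gives \cite[Theorem~1]{HPP} with the constant $C=1/B_R$. In
particular, the finite-volume pressures
$\vol(\Lambda)^{-1}\log Z_{\Lambda,\phi}$ are analytic and uniformly
bounded on $|\lambda|<(eB_R)^{-1}$, so their limit is analytic there
when it exists. The result of~\cite{HPP} also covers metric spaces
that satisfy a regularity assumption. Theorem~\ref{thm:general} below
proves that version without the assumption.

\subsection{Discussion and Comparison with Existing Results}

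\subsubsection{Prior results}

Early analyticity criteria for multi-body continuum systems
include~\cite{Greenberg,Moraal,ProcacciScoppola}. As observed
in~\cite{HPP}, the Kirkwood--Salsburg analysis of Moraal~\cite{Moraal}
gives the radius $(2eB_R)^{-1}$ in the present setting. To our
knowledge, the only previous proof that reaches $(eB_R)^{-1}$ is the
one in~\cite{HPP}. It builds on the recursion of Michelen and Perkins
for pair potentials~\cite{MP}, which in turn adapts Weitz's tree
recursion~\cite{Weitz}.

On lattices, zero-free disks for hypergraph independence polynomials
were found by Galvin, McKinley, Perkins, Sarantis and
Tetali~\cite{GMPST} and by Bencs and Buys~\cite{BencsBuys}. Neumann
extended them to complex multi-body interactions and to cluster
expansions~\cite{NeumannI,NeumannII}. These results allow at most one
particle per site, and their hypotheses involve the individual
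interaction terms at each site.

\subsubsection{Proof techniques}

Let $q$ be the factor by which the partition function changes when a
particle is pinned at a point $y$. The pinned and unpinned systems
coincide once the ball of radius $R$ about $y$ is empty. We therefore
lower the activity in this ball to zero in both systems. This
expresses $q$ as $e^a$, where $a$ is $\lambda$ times the integral over
the ball of an average \emph{difference} of two ratios of the same
kind as $q$, each multiplied by a number in $[0,1]$.

If all ratios have modulus at most $e$, then the triangle inequality
gives $|a|\le2e|\lambda|B_R$. The bound $|q|\le e$ thus reproduces
itself when $|\lambda|\le(2eB_R)^{-1}$, which is Moraal's radius. But
$|a|\le1$ says more than $|e^a|\le e$: it places $e^a$ in the disk
that has the segment $[0,e]$ as a diameter. Two points of this disk
differ by at most $e$ rather than $2e$, and this removes the factor of
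two.

Several parts of~\cite{HPP} are then no longer needed: the ordering of
tuples, partial pinnings, the disintegration of measures, the calculus
of absolutely continuous paths, the $k$-point densities for $k\ge2$,
and the induction over the number of interacting particles in the
contraction estimate. We keep two ideas from~\cite{MP,HPP}. One is to
treat all pinned versions of a potential simultaneously, and the other
is to conclude by a continuity argument in the activity.

The remaining ingredients also have precedents. Our integral identity
is the familiar fact that the density is the derivative of $\log Z$ in
the activity. Controlling ratios of partition functions while deleting
the neighbors of a site is the method of Dobrushin;
see~\cite{Dobrushin,ScottSokal}. A ball around a point is also removed
in the zero-freeness argument for pair potentials
in~\cite[Section~5]{GJMPPS}. Disks containing the image of the unit
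disk under the exponential are studied in geometric function theory
(see, e.g.,~\cite{MNR}), and we claim no novelty for
Lemma~\ref{lem:exp}. What appears to be new is the combination of this
lemma with the comparison above. The proofs below use no result from
the works cited.

\subsubsection{Further discussion}

The argument never needs the individual terms of the potential to be
non-negative, only that adding a particle does not lower the energy.
It therefore extends to locally stable multi-body potentials of finite
range, as we record in Appendix~\ref{app:stable}. Neumann raised the
question of extending~\cite{HPP} to a wider class of
systems~\cite[Section~1]{NeumannII}; for locally stable hard-core pair
potentials, see He~\cite{He}. On the other hand, our radius does not
improve when the interaction is weak, so the question about soft
spheres posed in~\cite{HPP} is not answered here.

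\section{General setting and definitions}
\label{sec:setting}

From now on $(\X,d)$ is any separable metric space, and $\vol$ is any
Borel measure on $\X$ that is finite on bounded sets. The definitions
of Section~\ref{sec:model} carry over unchanged. Fix $R\ge0$, let
$\ball_x(R)$ be the closed ball of radius $R$ about $x$, and assume
that
\begin{equation*}
  B_R\coloneqq\sup_{x\in\X}\vol(\ball_x(R))<\infty.
\end{equation*}
Let $\Phi_R$ be the set of repulsive potentials of range at most $R$,
and fix a bounded measurable set $\Lambda$. Since
$0\le e^{-H_\phi}\le1$, for every $\phi\in\Phi_R$ the function
$Z_{\Lambda,\phi}$ is entire and satisfies
\begin{equation}
  \label{eq:apriori}
  |Z_{\Lambda,\phi}(\lambda)|\le e^{|\lambda|\vol(\Lambda)},\qquad
  |Z_{\Lambda,\phi}'(\lambda)|\le\vol(\Lambda)\,e^{|\lambda|\vol(\Lambda)}.
\end{equation}

\subsection{Pinnings and Dilutions}

We use two operations on potentials. Both map $\Phi_R$ into itself.

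The \emph{pinning} of $\phi$ at $x\in\Lambda$ is the potential
$\phi(\V{y}\mid x)\coloneqq\phi(\V{y})+\phi(x,\V{y})$. Its energy and
partition function are written $H_\phi(\cdot\mid x)$ and
$Z_{\Lambda,\phi}(\lambda\mid x)$. Sorting the sub-tuples of
$(x,\V{y})$ by whether they use the first entry gives
\begin{equation}
  \label{eq:energy}
  H_\phi(x,\V{y})=\phi(x)+H_\phi(\V{y}\mid x).
\end{equation}
The pinning agrees with $\phi$ on tuples of points outside
$\ball_x(R)$, and hence
\begin{equation}
  \label{eq:local}
  Z_{\Lambda\setminus\ball_x(R),\phi}(\lambda\mid x)
  =Z_{\Lambda\setminus\ball_x(R),\phi}(\lambda).
\end{equation}
When $Z_{\Lambda,\phi}(\lambda)\ne0$ we define the \emph{ratio}
\begin{equation*}
  q_\phi(x)\coloneqq
  \frac{Z_{\Lambda,\phi}(\lambda\mid x)}{Z_{\Lambda,\phi}(\lambda)},
\end{equation*}
leaving its dependence on $\lambda$ implicit.

For measurable $U\subseteq\Lambda$ and $t\in[0,1]$, the
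\emph{dilution} $\phi^{U,t}$ is obtained from $\phi$ by adding
$-\log t\in[0,\infty]$ to the one-body term $\phi_1$ on $U$. This
multiplies the activity in $U$ by $t$. Precisely, if $N_U(\V{y})$ is
the number of entries of $\V{y}$ in $U$, then, with $0^0=1$,
\begin{equation}
  \label{eq:dilution}
  e^{-H_{\phi^{U,t}}(\V{y})}=t^{N_U(\V{y})}e^{-H_\phi(\V{y})},\qquad
  e^{-H_{\phi^{U,t}}(\V{y}\mid x)}=t^{N_U(\V{y})}e^{-H_\phi(\V{y}\mid x)}.
\end{equation}

\section{An invariant disk for the ratios}
\label{sec:proof}

In this section we prove the following theorem, of which
Theorem~\ref{thm:main} is the Euclidean case.

\begin{theorem}
  \label{thm:general}
  If $\phi\in\Phi_R$ and $e|\lambda|B_R\le1$, then
  $Z_{\Lambda,\phi}(\lambda)\ne0$ and
  $|\log Z_{\Lambda,\phi}(\lambda)|\le e|\lambda|\,\vol(\Lambda)$.
\end{theorem}

The proof rests on three lemmas. The first describes the effect of
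emptying a region.

\begin{lemma}
  \label{lem:identity}
  Let $\lambda\in\C$ be such that $Z_{\Lambda,\phi}(\lambda)\ne0$ for
  all $\phi\in\Phi_R$. Then for all $\phi\in\Phi_R$ and all measurable
  $U\subseteq\Lambda$,
  \begin{equation}
    \label{eq:identity}
    Z_{\Lambda,\phi}(\lambda)=Z_{\Lambda\setminus U,\phi}(\lambda)\cdot
    \exp\left(\lambda\int_0^1\!\int_U
      e^{-\phi(x)}q_{\phi^{U,t}}(x)\,\vol(\diff x)\,\diff t\right).
  \end{equation}
  For $U=\Lambda$, the exponent equals
  $\log Z_{\Lambda,\phi}(\lambda)$.
\end{lemma}

\begin{proof}
  For $t\in[0,1]$ set
  \begin{equation*}
    F(t)\coloneqq Z_{\Lambda,\phi^{U,t}}(\lambda)
    =\sum_{k\ge0}\frac{\lambda^k}{k!}\int_{\Lambda^k}
    t^{N_U(\V{x})}e^{-H_\phi(\V{x})}\,\vol^k(\diff\V{x}).
  \end{equation*}
  Then $F(1)=Z_{\Lambda,\phi}(\lambda)$ and
  $F(0)=Z_{\Lambda\setminus U,\phi}(\lambda)$, and $F$ has no zeros by
  hypothesis. The $k$th term is a polynomial in $t$ whose derivative
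  is bounded by $k(|\lambda|\vol(\Lambda))^k/k!$, so $F$ is
  continuously differentiable and can be differentiated term by term.
  The derivative of $t^{N_U(\V{x})}$ is the sum of $t^{N_U(\V{x})-1}$
  over the indices $i$ with $x_i\in U$, and by symmetry each of the
  $k$ indices contributes the same integral. Using~\eqref{eq:energy}
  and~\eqref{eq:dilution},
  \begin{align*}
    F'(t)&=\sum_{k\ge1}\frac{\lambda^k}{(k-1)!}\int_U\int_{\Lambda^{k-1}}
    t^{N_U(\V{y})}e^{-H_\phi(x,\V{y})}\,\vol^{k-1}(\diff\V{y})\,\vol(\diff x)\\
    &=\lambda\int_U e^{-\phi(x)}Z_{\Lambda,\phi^{U,t}}(\lambda\mid x)\,\vol(\diff x).
  \end{align*}
  The exponent in~\eqref{eq:identity} is therefore $\int_0^1F'/F$. The
  function $F(t)\exp(-\int_0^tF'/F)$ has zero derivative, and
  comparing its values at $0$ and $1$ gives~\eqref{eq:identity}. If
  $U=\Lambda$ then $F(t)=Z_{\Lambda,\phi}(t\lambda)$, so
  $\int_0^1F'/F=\log Z_{\Lambda,\phi}(\lambda)$.
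\end{proof}

For $\varepsilon\ge0$ let
\begin{equation*}
  D_\varepsilon\coloneqq
  \left\{\zeta\in\C : \left|\zeta-\tfrac e2\right|\le\tfrac e2+\varepsilon\right\}.
\end{equation*}
This disk has diameter $e+2\varepsilon$. It is convex and contains
$0$, so it is mapped into itself by multiplication by any number in
$[0,1]$.

\begin{lemma}
  \label{lem:exp}
  If $a\in\C$ and $|a|\le1$, then $e^a\in D_0$.
\end{lemma}

\begin{proof}
  Write $-a=u+iv$, so that $u^2+v^2\le1$, and let $h=1+u\ge0$. Then
  \begin{equation*}
    \cos v\ge1-\frac{v^2}2\ge\frac{1+u^2}2=1-h+\frac{h^2}2\ge e^{-h},
  \end{equation*}
  and so $\re e^{-a}=e^u\cos v\ge1/e$. For $\zeta=e^a$ this says
  $|\zeta|^2\le e\re\zeta$, that is, $|\zeta-e/2|\le e/2$.
\end{proof}

\begin{definition}
  An activity $\lambda\in\C$ is \emph{$\varepsilon$-good} if, for
  every $\phi\in\Phi_R$, we have $Z_{\Lambda,\phi}(\lambda)\ne0$ and
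  $q_\phi(x)\in D_\varepsilon$ for all $x\in\Lambda$.
\end{definition}

The third lemma shows that this property improves itself.

\begin{lemma}
  \label{lem:contraction}
  If $\lambda$ is $\varepsilon$-good and
  $(e+2\varepsilon)|\lambda|B_R\le1$, then $\lambda$ is $0$-good.
\end{lemma}

\begin{proof}
  Let $\phi\in\Phi_R$ and $y\in\Lambda$. Apply
  Lemma~\ref{lem:identity} with $U=\Lambda\cap\ball_y(R)$ to both
  $\psi=\phi(\cdot\mid y)$ and $\phi$. The two prefactors are equal
  by~\eqref{eq:local}, so $q_\phi(y)=e^a$ with
  \begin{equation*}
    a=\lambda\int_0^1\!\int_U\left(e^{-\psi(x)}q_{\psi^{U,t}}(x)
      -e^{-\phi(x)}q_{\phi^{U,t}}(x)\right)\vol(\diff x)\,\diff t.
  \end{equation*}
  Both terms of the integrand lie in $D_\varepsilon$, so their
  difference has modulus at most $e+2\varepsilon$. Hence
  $|a|\le(e+2\varepsilon)|\lambda|B_R\le1$, and $q_\phi(y)\in D_0$ by
  Lemma~\ref{lem:exp}.
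\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Let $G$ be the set of $0$-good activities. Points of $D_0$ have
  modulus at most $e$, so Lemma~\ref{lem:identity} with $U=\Lambda$
  shows that for all $\lambda\in G$ and $\phi\in\Phi_R$,
  \begin{equation}
    \label{eq:bound}
    |\log Z_{\Lambda,\phi}(\lambda)|\le e|\lambda|\vol(\Lambda),
    \quad\text{and hence}\quad
    |Z_{\Lambda,\phi}(\lambda)|\ge e^{-e|\lambda|\vol(\Lambda)}.
  \end{equation}
  It thus suffices to show that $G$ contains the closure of
  $\Omega\coloneqq\{\lambda\in\C : e|\lambda|B_R<1\}$. We have
  $0\in G$, since at $\lambda=0$ all partition functions and ratios
  equal $1$. The set $G$ is closed, because the lower bound
  in~\eqref{eq:bound} passes to limits and $D_0$ is closed. As
  $\Omega$ is connected, it remains to check that $G\cap\Omega$ is
  open.

  Let $\lambda_0\in G\cap\Omega$, and choose $\varepsilon>0$ with
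  $(e+2\varepsilon)|\lambda_0|B_R<1$. By~\eqref{eq:apriori}
  and~\eqref{eq:bound} there are $M,\delta>0$ and a disk centered at
  $\lambda_0$ on which
  \begin{equation*}
    \delta\le|Z_{\Lambda,\phi}|\le M\quad\text{and}\quad
    |Z_{\Lambda,\phi}'|\le M\qquad\text{for all }\phi\in\Phi_R.
  \end{equation*}
  Each ratio $q_\phi(x)$ is a quotient of two such functions, so its
  derivative in $\lambda$ is bounded by $2M^2/\delta^2$ on this disk.
  Every $\lambda$ close enough to $\lambda_0$ is therefore
  $\varepsilon$-good and satisfies
  $(e+2\varepsilon)|\lambda|B_R\le1$. By Lemma~\ref{lem:contraction},
  it lies in $G$.
\end{proof}

\appendix

\section{Locally Stable Potentials}
\label{app:stable}

This appendix is not needed for Theorems~\ref{thm:main}
and~\ref{thm:general}. A potential $\phi$ is \emph{locally stable with
constant $b\ge0$} if $H_\phi(x,\V{y})\ge H_\phi(\V{y})-b$ for every
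point $x$ and every tuple $\V{y}$, including the empty tuple.
Repulsive potentials satisfy this with $b=0$.

\begin{proposition}
  \label{prop:stable}
  Let $\phi$ have range at most $R$ and be locally stable with
  constant $b$. If $e^{1+b}|\lambda|B_R\le1$, then
  $Z_{\Lambda,\phi}(\lambda)\ne0$ and
  $|\log Z_{\Lambda,\phi}(\lambda)|\le e^{1+b}|\lambda|\,\vol(\Lambda)$.
\end{proposition}

\begin{proof}
  Adding $b$ to $\phi_1$ and multiplying $\lambda$ by $e^b$ leaves the
  partition function unchanged, so we may assume $b=0$. Replace
  $\Phi_R$ by the class of potentials of range at most $R$ that are
  locally stable with constant $0$. Its members satisfy $\phi_1\ge0$
  and $H_\phi\ge0$, so~\eqref{eq:apriori} holds. The class is closed
  under dilution. By~\eqref{eq:energy}, it is also closed under
  pinning at points $x$ with $\phi(x)<\infty$.

  When $\phi(x)=\infty$, redefine $\phi(\cdot\mid x)$ to be $\phi$.
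  The class is then closed under all pinnings, and~\eqref{eq:energy}
  and~\eqref{eq:local} remain true. So does~\eqref{eq:dilution},
  except possibly for its second formula at $t=0$, and this one value
  does not affect the integral over $t$ in Lemma~\ref{lem:identity}.
  Section~\ref{sec:proof} uses no other property of $\Phi_R$.
\end{proof}

\begin{example}
  The \emph{area interaction} on $\R^n$ with $\beta>0$ has energy
  $\beta\,\vol(\bigcup_i\ball_{x_i}(r))$. By inclusion--exclusion, its
  potential is
  $\phi_k(\V{x})=(-1)^{k+1}\beta\,\vol(\bigcap_i\ball_{x_i}(r))$. This
  potential has range at most $2r$ and is not repulsive, but it is
  locally stable with constant $0$. Its partition function therefore
  has no zeros in $|\lambda|\le(eB_{2r})^{-1}$, whatever the value of
  $\beta$.
\end{example}

\end{document}
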